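\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eq}{\operatorname{Eq}}
\newcommand{\im}{\operatorname{Image}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\core}{\mathcal{C}}

\title[PCP for free and virtually free groups]{Post's Correspondence Problem for Free and Virtually Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Post's Correspondence Problem (the PCP) for a group $\Gamma$ asks whether two homomorphisms $g,h\colon F(\Sigma)\to\Gamma$ take the same non-trivial value at some element. It is known to be undecidable for hyperbolic groups, and for free groups with one of the maps injective.

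We prove that there is a virtually free group for which the PCP is undecidable with $|\Sigma|=2$ and both maps injective. This is sharp, since we also prove that the PCP for free groups is decidable when $|\Sigma|=2$. For every sufficiently large $\Sigma$, the PCP for free groups is undecidable even when both maps are injective and both images have finite index.
\end{abstract}
\maketitle

\section{Introduction}

Post \cite{Post} showed that no algorithm decides whether two morphisms of free monoids agree on a non-empty word. The analogous question for groups concerns the \emph{equaliser}
\[
\eq(g,h)=\{x\in F(\Sigma)\mid g(x)=h(x)\}
\]
of two homomorphisms from a finitely generated free group to a group $\Gamma$. Following Ciobanu, Levine and Logan \cite{CLL}, \emph{Post's Correspondence Problem} (the PCP) for $\Gamma$ is to decide whether $\eq(g,h)$ has an element outside $\ker(g)\cap\ker(h)$. The \emph{binary} PCP is the case $|\Sigma|=2$.

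The first main result of \cite{CLL} is that the PCP for hyperbolic groups is undecidable, already in the binary case. The groups come from Rips' construction, and neither map is injective. That paper leaves open the case of injective maps, and also the binary PCP for free groups. Carvalho \cite{Carvalho} has since proved that the PCP for free groups is undecidable when the alphabet is part of the input, even if one of the maps is injective with image of finite index. His theorem does not cover two injective maps, which is the setting of Stallings' original questions on equalisers \cite{Stallings87}, and it does not address the binary problem.

We settle both cases. Write $F_n$ for the free group of rank $n$, and for $u\in\Gamma$ write $h_u$ for the map $x\mapsto uh(x)u^{-1}$.

\begin{thmletter}\label{thm:vfree}
There are a finitely generated virtually free group $V$ and injective homomorphisms $g,h\colon F_2\to V$ such that no algorithm decides, given $u\in V$, whether $\eq(g,h_u)$ is trivial.
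\end{thmletter}

The same holds for a torsion-free hyperbolic group, with both images quasiconvex (Theorem \ref{thm:hyperbolic}). Both results are derived from a construction in free groups, which also gives the following.

\begin{thmletter}\label{thm:free}
There is an $n_0$ such that for every $n\geq n_0$ there are injective homomorphisms $g,h\colon F_n\to F_2$, both with image of finite index, for which no algorithm decides, given $u\in F_2$, whether $\eq(g,h_u)$ is trivial.
\end{thmletter}

In particular, it is undecidable whether an isomorphism between finite index subgroups of $F_2$ fixes a non-trivial element. Our third result goes in the other direction.

\begin{thmletter}\label{thm:binary}
The binary PCP for free groups is decidable.
\end{thmletter}

\p{Sharpness}
In Theorem \ref{thm:vfree}, ``virtually free'' cannot be replaced by ``free'', by Theorem \ref{thm:binary}. Nor can $F_2$ be replaced by $F_1$, since the equation $g(a)^n=h(a)^n$ is solvable in any hyperbolic group by Theorem \ref{thm:Lohrey} below. Together, Theorems \ref{thm:vfree} and \ref{thm:binary} show that decidability of the binary PCP does not pass to finite extensions.

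We do not determine the least alphabet size for which the PCP for free groups is undecidable. Our results place it between $3$ and $n_0$, and we have not tried to make $n_0$ small. For free monoids, the problem is decidable for two letters \cite{EKR} and undecidable for five \cite{Neary}.

\p{Earlier methods}
Tracking the difference $g(x)^{-1}h(x)$ goes back to Goldstein and Turner \cite{GT}. Carvalho \cite{Carvalho} uses this difference as the queue of a tag system. We also use it as a queue, but simulate a reversible machine, as Lecerf \cite{Lecerf} and Ruohonen \cite{Ruohonen} did for injective morphisms of free monoids. Keeping the queue long allows us to extend the two maps almost arbitrarily without changing the answer, and special cube complexes \cite{HW, Agol} then supply an extension to $F_2$. For Theorem \ref{thm:binary} we use the chain of subgroups with which Logan \cite{Logan} bounded the rank of binary equalisers. It plays the role of the successive reductions in \cite{EKR}.

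\p{Outline of the article}
Section \ref{sec:prelim} fixes conventions and states the results we quote. In Section \ref{sec:free} we encode a reversible machine and prove Theorem \ref{thm:free}. In Section \ref{sec:vfree} we prove Theorem \ref{thm:vfree}. Section \ref{sec:binary}, which is independent of Sections \ref{sec:free} and \ref{sec:vfree}, proves Theorem \ref{thm:binary}.

\section{Equalisers and subgroups of free groups}\label{sec:prelim}

A \emph{solution} to an instance of the PCP is an element of $\eq(g,h)\setminus(\ker(g)\cap\ker(h))$. If one of the maps is injective, this is simply a non-trivial element of $\eq(g,h)$. If $\Gamma$ contains $F_2$, the verbal PCP of Myasnikov, Nikolaev and Ushakov \cite{MNU} also asks whether $\eq(g,h)$ is trivial, so our undecidability results hold for that version too. Roots in free groups are unique, so when $\Gamma$ is free, $x^n\in\eq(g,h)$ with $n\neq0$ implies $x\in\eq(g,h)$.

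\p{Core graphs}
We use Stallings' graphs \cite{Stallings83}, and the algorithms they give for bases, membership and intersections. For a non-trivial finitely generated subgroup $P$ of a free group with a fixed basis, $\core(P)$ is the labelled core graph of $P$. It has no base point and no vertices of valence one. An inclusion $P\leq Q$ induces an immersion $\core(P)\to\core(Q)$, and $\core(P\cap Q)$ embeds in the fibre product $\core(P)\times\core(Q)$. A \emph{circuit} is an embedded circle.

\p{Quoted results}
The first is a case of the strengthened Hanna Neumann inequality.

\begin{theorem}[\cite{Tardos, Mineyev}]\label{thm:HN}
If $A$ and $B$ are subgroups of rank at most two in a free group, then $A\cap B$ has rank at most two. If $B$ has rank two, then every component of $\core(B)\times\core(B)$ other than the diagonal has rank at most one.
\end{theorem}

\begin{theorem}[\cite{CL}]\label{thm:fix}
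A basis for the fixed subgroup of a given endomorphism of $F_2$ can be computed.
\end{theorem}

\begin{theorem}[\cite{Lohrey}]\label{thm:Lohrey}
Given elements $w_1,\ldots,w_r$ of a hyperbolic group, the set of $(n_1,\ldots,n_r)\in\mathbb{N}^r$ with $w_1^{n_1}\cdots w_r^{n_r}=1$ is semilinear, and a description of it can be computed.
\end{theorem}

\begin{theorem}[\cite{Agol, HW}]\label{thm:Agol}
A compact non-positively curved cube complex with hyperbolic fundamental group has a finite regular cover which is special. In particular, hyperplanes of this cover are two-sided, and distinct oriented edges with the same initial vertex are never dual to the same co-oriented hyperplane.
\end{theorem}

\section{Injective maps to free groups}\label{sec:free}

\p{Reversible counter machines}
A \emph{counter machine} has finitely many states, finitely many counters holding non-negative integers, and finitely many \emph{rules}. A rule leads from one state to another and carries one instruction: add $1$ to a counter, subtract $1$ from a positive counter, test that a counter is zero, test that a counter is positive, or do nothing. The machine is \emph{deterministic} if any two rules leaving the same state are the two tests of one counter. It is \emph{reversible} if the same holds for rules entering the same state. Its \emph{reverse} is obtained by reversing every rule and exchanging additions with subtractions.

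The next lemma uses standard techniques of Bennett \cite{Bennett} and Morita \cite{Morita}; see also \cite{KO}.

\begin{lemma}\label{lem:machine}
There is a deterministic reversible counter machine, with a do-nothing rule $\rho_0$, such that for every $k\geq0$ the application of $\rho_0$ to the counter values $(k,0,\ldots,0)$ is part of a bi-infinite computation, and the set $K$ of those $k$ for which this computation is periodic is not recursive.
\end{lemma}

\begin{proof}
Let $K$ be recursively enumerable but not recursive. By \cite{Minsky} there is a deterministic counter machine which, started in state $q_0$ with counters $(k,0,\ldots,0)$, reaches a state $q_f$ if $k\in K$ and runs forever otherwise. By inserting do-nothing rules, we may assume that no rule enters $q_0$, no rule leaves $q_f$, and at most two rules enter each state.

Add two counters $y,z$, initially zero. Consider the following subroutine, where $\epsilon\in\{0,1\}$ and an arrow with several instructions stands for a chain of rules:
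\begin{gather*}
q\xrightarrow{z=0}l_0,\qquad
l_0\xrightarrow{y>0,\ y-}l_1,\qquad
l_1\xrightarrow{y>0,\ y-,\ z+,\ z>0}l_0,\\
l_\epsilon\xrightarrow{y=0}m_\epsilon,\qquad
m_\epsilon\xrightarrow{z>0,\ z-,\ y+,\ y>0}m_\epsilon,\qquad
m_\epsilon\xrightarrow{z=0}i_\epsilon.
\end{gather*}
It is deterministic and reversible, and takes state $q$ with $(y,z)=(2j+\epsilon,0)$ to state $i_\epsilon$ with $(y,z)=(j,0)$. For each state $q$ entered by two rules, attach a new copy of the reverse of this subroutine, and redirect the two rules to $i_0$ and $i_1$. The machine is now reversible, and still reaches $q_f$ if $k\in K$ and runs forever otherwise.

Finally, add a disjoint copy of the reverse machine, with states $\bar q$, and add do-nothing rules $q_f\to\bar q_f$ and $\rho_0\colon\bar q_0\to q_0$. If $k\in K$, the second copy undoes the work of the first and the computation is periodic. Otherwise the computation runs forever forwards in the first copy and forever backwards in the second.
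\end{proof}

Fix this machine. Let $p_1=2,p_2,\ldots,p_r$ be distinct primes, one for each counter, and let $M$ be their product. Given a positive integer $N$ coprime to $M$, encode the counter values $(c_1,\ldots,c_r)$ by
\[
n=Np_1^{c_1}\cdots p_r^{c_r}.
\]
A rule $\rho$ multiplies $n$ by $\beta_\rho/\alpha_\rho$, where $(\alpha_\rho,\beta_\rho)$ is $(1,1)$, $(1,p_i)$ or $(p_i,1)$. It applies exactly when $n\bmod M$ lies in a set $D_\rho$, and its reverse applies exactly when $n\bmod M$ lies in a set $D'_\rho$. These data do not depend on $N$. Rules leaving the same state have disjoint sets $D_\rho$, and rules entering the same state have disjoint sets $D'_\rho$.

\p{A graph with two labellings}
We build a finite directed graph in which each edge $e$ has a label $(g(e),h(e))$, a pair of non-empty positive words. For each rule $\rho$, take three directed cycles $C_\rho^-,C_\rho,C_\rho^+$. The cycle $C_\rho$ is a single loop, labelled $(a^{\alpha_\rho},a^{\beta_\rho})$. The cycles $C_\rho^\pm$ have vertices $(C_\rho^\pm,j)$ for $j\in\mathbb{Z}/M$, and edges from $j$ to $j+1$ labelled $(a,a)$. Add the \emph{transition edges}
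\[
(C_\rho^-,0)\to C_\rho,\qquad C_\rho\to(C_\rho^+,0),\qquad (C_\rho^+,j)\to(C_\sigma^-,-j),
\]
the last whenever $\sigma$ leaves the state that $\rho$ enters and $j\in D'_\rho\cap D_\sigma$. Let the alphabet $\Delta$ consist of $a$ and the names of the cycles. A transition edge from a cycle $C$ to a cycle $C'$ is labelled $(C,C')$.

Let $v$ be the vertex of $C_{\rho_0}$ and let $X$ be its connected component. Each vertex has one incoming and one outgoing cycle edge. By determinism and reversibility, it has at most one incoming and at most one outgoing transition edge. Hence both labellings send reduced paths to reduced words. Writing $H=\pi_1(X,v)$ and $F=F(\Delta)$, we obtain injective homomorphisms
\[
g,h\colon H\to F.
\]
Put $u(k,N)=a^{2^kN}C_{\rho_0}\in F$.

\begin{lemma}\label{lem:run}
Let $k\geq0$, let $N$ be coprime to $M$, and let $u=u(k,N)$. There are a bi-infinite directed path $(e_i)_{i\in\mathbb{Z}}$ in $X$ and positive words $u_i$ of length at least $N$ such that $e_0$ ends at $v$, $u_0=u$, and
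\begin{equation}\label{eq:queue}
g(e_i)u_i=u_{i-1}h(e_i)\qquad\text{for all }i\in\mathbb{Z}.
\end{equation}
Moreover, $k\in K$ if and only if there is an $i>0$ such that $e_i$ ends at $v$ and $u_i=u$.
\end{lemma}

\begin{proof}
Consider a step of the bi-infinite computation in which $\rho$ changes $n$ to $n'$, and let $\sigma$ be the next rule. Associate to it the following path. Go $n/\alpha_\rho$ times round $C_\rho$, cross to $(C_\rho^+,0)$, and follow $n'$ cycle edges. Then cross to $(C_\sigma^-,-n')$, follow $n'$ cycle edges, and cross to $C_\sigma$. Along this path, \eqref{eq:queue} transforms the word $a^nC_\rho$ successively into
\[
C_\rho a^{n'},\quad a^{n'}C_\rho^+,\quad C_\rho^+a^{n'},\quad a^{n'}C_\sigma^-,\quad C_\sigma^-a^{n'},\quad a^{n'}C_\sigma .
\]
Every intermediate word is positive and contains at least $\min(n,n')\geq N$ letters $a$. Concatenate these paths. We are at $v$ with the word $u$ exactly at the start of a step in which $\rho_0$ is applied to $2^kN$, which gives the last assertion.
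\end{proof}

\p{Extending the maps}
The next proposition is the source of all our undecidability results. The point is that two points of the boundary equaliser can diverge only where the difference $g(x)^{-1}h(x)$ is short. For monomorphisms of free groups this observation is used by Carvalho and Silva \cite{CS}, following Cooper.

\begin{proposition}\label{prop:extend}
Let $H'$ be a finitely generated free group containing $H$, and let $\Gamma$ be a hyperbolic group containing $F$ as a quasiconvex subgroup. Suppose that $g$ and $h$ extend to injective homomorphisms $g,h\colon H'\to\Gamma$ with quasiconvex images. Then there is an $N$ such that for all $k\geq0$, with $u=u(k,N)$, the subgroup $\eq(g,h_u)\leq H'$ is non-trivial if and only if $k\in K$.
\end{proposition}

\begin{proof}
Take $N$ coprime to $M$, and use the notation of Lemma \ref{lem:run}. If $k\in K$, then some $x=e_1\cdots e_i$ with $i>0$ is a non-trivial element of $H$ with $g(x)u=uh(x)$.

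For the converse, ``bounded'' will mean bounded independently of $k$ and $N$. Lift $(e_i)$ to a line $\ell$ through the base point of the universal cover of $X$, with ends $\ell^\pm\in\partial H\subseteq\partial H'$. Fix a spanning tree of $X$. Let $x_i\in H$ be obtained by following the path $(e_i)$ from the end of $e_0$ to the end of $e_i$, and returning to $v$ in the tree. The $x_i$ trace out the line from $\ell^-$ to $\ell^+$ in the corresponding Cayley tree of $H$. As $H$ is quasiconvex in $H'$, they lie at bounded Hausdorff distance from the line with these ends in the Cayley tree of $H'$. By \eqref{eq:queue},
\begin{equation}\label{eq:difference}
g(x_i)^{-1}uh(x_i)=f_iu_if_i',
\end{equation}
where $f_i,f'_i\in F$ have bounded length. Since all the words in \eqref{eq:queue} are positive, we also have equalities of infinite words
\[
g(e_1e_2\cdots)=uh(e_1e_2\cdots),\qquad g(\cdots e_{-1}e_0)u=h(\cdots e_{-1}e_0).
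\]
Thus the boundary maps satisfy $g(\ell^\pm)=uh(\ell^\pm)$.

Let $1\neq x\in\eq(g,h_u)$, and let $\xi\in\partial H'$ be a fixed point of $x$. Then $g(\xi)=uh(\xi)$. Suppose that $\xi\neq\ell^\pm$, and let $z\in H'$ be the centre of the tripod with ends $\xi,\ell^+,\ell^-$. The maps $g$ and $z'\mapsto uh(z')$ are quasi-isometric embeddings with constants independent of $u$. By stability of quasigeodesics, both $g(z)$ and $uh(z)$ lie at bounded distance from all three sides of an ideal triangle with vertices $g(\xi),g(\ell^+),g(\ell^-)$. They therefore lie at bounded distance from each other. Since $z$ is at bounded distance from some $x_i$, \eqref{eq:difference} bounds the length of $u_i$. This is impossible once $N$ is large enough, and we fix such an $N$.

Hence the fixed points of $x$ are $\ell^\pm$. The powers of $x$ then lie in a finite neighbourhood of $H$, so two of the cosets $Hx^j$ coincide and a non-trivial power of $x$ lies in $H$. This power has axis $\ell$, so it or its inverse equals $e_1\cdots e_i$ for some $i>0$. It lies in $\eq(g,h_u)$, so $u_i=u$. By Lemma \ref{lem:run}, $k\in K$.
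\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Embed $F$ in $F_2$ with infinite index. For every sufficiently large $n$, each of $g(H)$ and $h(H)$ is a free factor of a subgroup of index $n-1$ in $F_2$. This is the usual proof of M.~Hall's theorem: attach a path to the based Stallings graph so that it has exactly $n-1$ vertices, and complete it to a covering by adding edges. The two finite index subgroups have rank $n$. So $g$ and $h$ extend to isomorphisms onto them from a free group $H'$ of rank $n$ having $H$ as a free factor. Apply Proposition \ref{prop:extend}.
\end{proof}

\section{Hyperbolic and virtually free groups}\label{sec:vfree}

We keep the graph $X$ and the maps $g,h\colon H\to F$. To apply Proposition \ref{prop:extend} with $H'=F(s,t)$, we embed $H$ in $F(s,t)$ by a third labelling $m$ of $X$.

\p{The third labelling}
Fix an integer $\kappa$ greater than all the lengths $|g(e)|$ and $|h(e)|$. Assign distinct integers $j_e\geq3$ to the edges of $X$, and put
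\[
m(e)=c\,t\,s^{j_e}\,t\,s^{P_e}\,t^{Q_e}\,c,
\]
where $c=s$ for cycle edges and $c=t$ for transition edges. For a large integer $J$, we can choose $P_e>\max_f j_f$ and $Q_e\geq1$ so that the numbers of letters $s$ and $t$ in $m(e)$ are
\[
|m(e)|_s=J(\kappa|g(e)|-|h(e)|),\qquad |m(e)|_t=J(\kappa|h(e)|-|g(e)|).
\]
With $L=J(\kappa^2-1)$, this gives
\begin{equation}\label{eq:lengths}
\kappa|m(e)|_s+|m(e)|_t=L|g(e)|,\qquad |m(e)|_s+\kappa|m(e)|_t=L|h(e)|.
\end{equation}

\begin{lemma}\label{lem:third}
The labelling $m$ defines an immersion of $X$ into the rose with petals $s,t$. Every bi-infinite reduced path in the rose has at most one lift to $X$.
\end{lemma}

\begin{proof}
The choice of $c$ gives the first statement. Subdivide $X$ so that each edge reads one letter. A maximal run of letters $s$ on a directed path has length $j_e$, $P_e$ or at most $2$. Hence the word $ts^{j_e}t$ labels exactly one path. Any lift of a bi-infinite reduced path crosses an entire edge $e$ of $X$, and so reads $(ts^{j_e}t)^{\pm1}$. Any other lift agrees with it at that place, and therefore everywhere.
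\end{proof}

\p{A square complex}
Let $R_1$ be the rose whose petals $s,t$ are subdivided into $\kappa$ and $1$ edges respectively, and $R_2$ the rose where they are subdivided into $1$ and $\kappa$ edges. Let $Y$ be the rose on $\Delta$ with each petal subdivided into $L$ edges. Let $X_1$ and $X_2$ be copies of $X$, with each edge $e$ subdivided into $L|g(e)|$ and $L|h(e)|$ edges respectively. By \eqref{eq:lengths}, the maps
\[
R_1\xleftarrow{\ m\ }X_1\xrightarrow{\ g\ }Y\xleftarrow{\ h\ }X_2\xrightarrow{\ m\ }R_2
\]
are combinatorial immersions. Use them to attach $X_1\times[0,1]$ and $X_2\times[0,1]$ to the three roses, and call the resulting square complex $Z$. Edges of the roses are \emph{horizontal} and all other edges are \emph{vertical}. Vertex links are bipartite, and have no double edges because the attaching maps are immersions. So $Z$ is non-positively curved, and the roses are locally convex. The fundamental group is
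\[
\Gamma=F(s,t)\ast_{m(x)=g(x)}F\ast_{h(x)=m(x)}F(s,t),
\]
where $x$ ranges over $H$ in both amalgamations. Identify $H$ with $m(H)\leq F(s,t)$. The inclusions of the first and last factors then extend $g$ and $h$, and we denote them by $g,h\colon F(s,t)\to\Gamma$.

\begin{theorem}\label{thm:hyperbolic}
The group $\Gamma$ is torsion-free and hyperbolic, and the maps $g,h\colon F(s,t)\to\Gamma$ are injective with quasiconvex images. No algorithm decides, given $u\in\Gamma$, whether $\eq(g,h_u)$ is trivial.
\end{theorem}

\begin{proof}
An amalgam of free groups is torsion-free. Suppose that the universal cover of $Z$ contains a flat plane. This plane is a union of squares, tiled in the standard way, and one of its horizontal lines lies over $R_1$ or $R_2$. The strips on the two sides of that line give two distinct lifts to $X$ of one bi-infinite reduced path, contrary to Lemma \ref{lem:third}. So $\Gamma$ is hyperbolic by the Flat Plane Theorem \cite[Theorem III.H.1.5]{BH}. The three factors are quasiconvex because the roses are locally convex. Proposition \ref{prop:extend} now applies.
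\end{proof}

To pass to a virtually free group we use part of Haglund and Wise's map from a special cube complex to a right-angled Artin group \cite{HW}.

\begin{proof}[Proof of Theorem \ref{thm:vfree}]
Let $\widehat Z\to Z$ be a cover as in Theorem \ref{thm:Agol}, with finite deck group $G$ and base vertex $\hat z$. Let $\Omega$ be the set of hyperplanes of $\widehat Z$ dual to horizontal edges. The directions of the petals orient the horizontal edges, compatibly with the squares and with $G$. The group $G$ permutes $\Omega$, and
\[
V=F(\Omega)\rtimes G
\]
is finitely generated and virtually free.

Label each positively oriented horizontal edge of $\widehat Z$ by its hyperplane, and each vertical edge by $1$. The boundary of every square has trivial label, so the label $\lambda(\omega)\in F(\Omega)$ of a path $\omega$ depends only on its homotopy class. For $\gamma\in\Gamma$, let $\hat\gamma$ be its lift starting at $\hat z$, and let $\bar\gamma\in G$ carry $\hat z$ to the end of $\hat\gamma$. The lift of $\gamma\gamma'$ is $\hat\gamma$ followed by the $\bar\gamma$-translate of $\hat\gamma'$. Hence
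\[
\theta\colon\Gamma\to V,\qquad\theta(\gamma)=(\lambda(\hat\gamma),\bar\gamma),
\]
is a homomorphism.

By Theorem \ref{thm:Agol}, a reduced horizontal path has a reduced label. A non-trivial element of one of the three factors is represented, up to a change of base point, by a non-empty reduced horizontal loop. If its image in $G$ is trivial, then this loop lifts to a loop with non-trivial label. Thus $\theta$ is injective on each factor.

Identify $F$ with $\theta(F)$. The injections $\theta g,\theta h\colon F(s,t)\to V$ extend the original maps $H\to F$. Finitely generated subgroups of $V$ are quasiconvex, so Proposition \ref{prop:extend} applies.
\end{proof}

\section{The binary PCP for free groups}\label{sec:binary}

We first solve the PCP for a special class of pairs of maps. We then show that every pair of injections from $F_2$ reduces either to a pair in this class or to a fixed subgroup problem. The notation of the last two sections is no longer in force.

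\subsection{Split pairs}

A \emph{syllable} of a reduced word in $F(a,b)$ is a maximal subword which is a power of $a$ or of $b$.

\begin{lemma}\label{lem:syllables}
Given $g,h\colon F(a,b)\to F_2$ and $r\geq1$, it is decidable whether $\eq(g,h)$ has a non-trivial element with at most $r$ syllables.
\end{lemma}

\begin{proof}
There are finitely many patterns $x_1^{n_1}\cdots x_j^{n_j}$ with $1\leq j\leq r$ and the $x_i$ taken alternately from $\{a^{\pm1}\}$ and $\{b^{\pm1}\}$. For each, apply Theorem \ref{thm:Lohrey} to
\[
g(x_1)^{n_1}\cdots g(x_j)^{n_j}h(x_j^{-1})^{m_j}\cdots h(x_1^{-1})^{m_1}=1,
\]
and test whether the resulting semilinear set has a point with $n_i=m_i\geq1$ for all $i$.
\end{proof}

Let $g,h\colon U_1\to U_0$ be injective homomorphisms between free groups of rank two. Call the pair \emph{split} if $\im(g)\cap\im(h)$ is not cyclic and there are bases $(a,b)$ of $U_1$ and $(c,d)$ of $U_0$ for which one of the following holds.
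\begin{itemize}
\item[(S1)] Each of $g(a),g(b),h(a),h(b)$ is conjugate into $\langle c\rangle$ or $\langle d\rangle$.
\item[(S2)] Possibly after exchanging $g$ and $h$, we have $g(a)\in\langle c\rangle$ and $g(b)=d$, and $h(x)$ is conjugate into $\langle c\rangle$ if and only if $x$ is conjugate into $\langle a\rangle$.
\end{itemize}
For given bases these conditions are decidable. Indeed, the last clause of (S2) says that $h(a)$ is conjugate into $\langle c\rangle$ and that $\core(\im(h))$ has exactly one circuit of $c$-edges.

\begin{proposition}\label{prop:split}
The PCP is decidable for split pairs.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:syllables}, it suffices to compute a basis and a bound such that, if there is a solution, then there is one whose number of syllables is within the bound.

In case (S1), let $T_1$ and $T_0$ be the Bass--Serre trees of $\langle a\rangle\ast\langle b\rangle$ and $\langle c\rangle\ast\langle d\rangle$. In case (S2), use instead the trees of the HNN extensions of $\langle a\rangle$ and $\langle c\rangle$ over the trivial group, with stable letters $b$ and $d$. Each tree has one orbit of edges and infinite cyclic vertex stabilisers. Edge stabilisers are trivial and the groups are torsion-free, so the setwise stabiliser of a non-degenerate segment is trivial, and the stabiliser of a line is cyclic. Let $z_0\in T_1$ be the vertex fixed by $a$. Any $x\in U_1$ has at most $2\dist(z_0,xz_0)+1$ syllables.

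Define equivariant maps $\hat g,\hat h\colon T_1\to T_0$ by sending each vertex to the unique vertex fixed by the image of its stabiliser, and extending linearly over edges. No edge is collapsed, as $\im(g)$ and $\im(h)$ are not cyclic. Put $D=\dist(\hat gz_0,\hat hz_0)$. If $x\in\eq(g,h)$, then
\begin{equation}\label{eq:compare}
\bigl|\dist(\hat gz_0,g(x)\hat gz_0)-\dist(\hat hz_0,h(x)\hat hz_0)\bigr|\leq 2D.
\end{equation}
Two edges at a vertex which lie in the same orbit of its stabiliser are never folded, because edge stabilisers in $T_0$ are trivial. So in case (S1) both maps are embeddings. In case (S2), $\hat g$ is an isometric embedding, but $\hat h$ may fold. Normal forms allow us to compute $D$ and to determine which of the following cases occurs.

\emph{Case 1: $\hat h$ folds.} The neighbours of $z_0$ are the vertices $a^ib^{\pm1}z_0$, and a fold involves both signs. Replace $b$ by a suitable $a^ib$, and $d$ by $g(a)^id$. Then the geodesics from $p=\hat hz_0$ to $h(b)p$ and to $h(b)^{-1}p$ begin with the same edge $f$. By (S2), $h(b)$ is hyperbolic, with translation length $\tau\geq1$ say, and so $p$ lies at a distance $\varepsilon\geq1$ from its axis. For $n\neq0$, the geodesic $[p,h(b^n)p]$ begins with $f$ and has length $2\varepsilon+\tau|n|$. No non-trivial power of $h(a)$ fixes $f$. Hence, if the $b$-syllables of $x$ are $b^{n_1},\ldots,b^{n_j}$, the two distances in \eqref{eq:compare} are
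\[
\textstyle\sum|n_i|\qquad\text{and}\qquad 2\varepsilon j+\tau\sum|n_i|.
\]
Every solution therefore has $j\leq D$.

In the remaining cases, $\hat g$ and $\hat h$ are embeddings which multiply distances by positive integers $\lambda$ and $\mu$.

\emph{Case 2: $\lambda\neq\mu$.} By \eqref{eq:compare}, every solution has $\dist(z_0,xz_0)\leq2D$.

\emph{Case 3: $\lambda=\mu$.} Rescale $T_0$, and $D$ with it, so that both embeddings are isometric. The minimal subtree of the non-cyclic group $\im(g)\cap\im(h)$ lies in $\hat gT_1\cap\hat hT_1$ and has a branch point. This point is the image of a vertex under both maps. Measuring distances from it, we see that a point of $\hat gT_1\cap\hat hT_1$ is the image of a vertex under $\hat g$ if and only if it is so under $\hat h$.

Let $x$ be a solution. We will find a solution $y$ with $\dist(z_0,yz_0)\leq4D+4$.

Suppose first that $\hat g$ and $\hat h$ agree at some vertex. The vertices where they agree span an $x$-invariant subtree $S$. Let $z$ be the vertex of $S$ nearest to $z_0$. The two images of $[z,z_0]$ overlap in a segment of length less than $1$, so $\dist(z_0,z)\leq D/2+1$. If $x$ fixes $z$, take $y=x$. Otherwise $S$ has at least two edges, and so contains distinct adjacent edges $e$ and $ye$ with $z\in e$. Then $g(y)$ and $h(y)$ agree on the segment $\hat ge=\hat he$, so $y$ is a solution. Also $\dist(z,yz)\leq2$, whence $\dist(z_0,yz_0)\leq D+4$.

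Suppose now that $\hat g$ and $\hat h$ agree at no vertex. Then $x$ is hyperbolic: if it fixed a vertex $z$, then $g(x)=h(x)$ would fix the distinct vertices $\hat gz$ and $\hat hz$. Let $(e_i)_{i\in\mathbb{Z}}$ be the consecutive edges of its axis. Both maps send this axis to the axis of $g(x)$, preserving direction. So $\hat he_i=\hat ge_{i+s}$ for all $i$, where $s$ is a non-zero integer. If $\rho$ is the distance from $z_0$ to the axis of $x$, then
\[
D=2\rho+|s|.
\]

Fix an edge $e$, write $e_i=y_ie$, and put $t_i=y_i^{-1}y_{i+1}$. The sequence $(t_i)$ is periodic, since $x$ translates the axis. The element $w=g(y_{i+s})^{-1}h(y_i)$ carries $\hat he$ to $\hat ge$, and so does not depend on $i$. It follows that
\[
t_{i+s}=\psi(t_i),\qquad\text{where }\psi=g^{-1}\circ h_w.
\]
Here $\psi$ is an injective homomorphism from a subgroup of $U_1$ to $U_1$.

Orient $e$, and give $i$ a sign according to whether $y_ie$ points along the axis. The signs of $i$ and $i+s$ always agree or always differ, according to whether $w$ preserves orientation. So $i$ and $i+2s$ have the same sign. The element $t_i$ carries an endpoint of $e$ to an endpoint of $e$, and which endpoints these are is determined by the signs of $i$ and $i+1$. Hence, for fixed $i$, there is a generator $\gamma$ of a vertex stabiliser and there are integers $\delta_j$ with
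\[
t_{i+2s(j+1)}=\gamma^{\delta_j}\,t_{i+2sj}\qquad(j\in\mathbb{Z}).
\]
We have $\psi^2(\gamma^{\delta_j})=\gamma^{\delta_{j+1}}$. So either all the $\delta_j$ vanish or none does, and evaluating $\psi^2(\gamma^{\delta_j\delta_{j+1}})$ in two ways gives $\delta_{j+1}^2=\delta_j\delta_{j+2}$. Thus $(\delta_j)$ is a geometric progression. It is periodic, with sum zero over a period, so $\delta_{j+1}=-\delta_j$. Therefore $t_{i+4s}=t_i$ for all $i$.

Consequently $y=y_{4s}y_0^{-1}$ translates the axis of $x$ by $4|s|$. It shares a non-trivial power with $x$, so it is a solution, and $\dist(z_0,yz_0)=2\rho+4|s|\leq4D$.
\end{proof}

\subsection{Reduction to split pairs}

Let $\varphi\colon A\to B$ be an isomorphism between subgroups of rank two in a finitely generated free group $F$. As in \cite{Logan}, consider the descending chain
\[
A_1=A,\qquad A_{k+1}=\varphi^{-1}(A_k\cap B).
\]
By Theorem \ref{thm:HN}, each $A_k$ has rank at most two. Each contains $\fix(\varphi)$, which is therefore the equaliser of the inclusion $\iota_k\colon A_{k+1}\to A_k$ and the restriction $\varphi_k\colon A_{k+1}\to A_k$ of $\varphi$.

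\begin{proposition}\label{prop:chain}
Suppose that, for every $k$, the group $A_k$ has rank two and both $A_{k+1}$ and $A_k\cap B$ are proper subgroups of $A_k$. Then $(\iota_k,\varphi_k)$ is split for some $k$.
\end{proposition}

\begin{proof}
The images of $\iota_k$ and $\varphi_k$ intersect in $A_{k+1}\cap B=\varphi(A_{k+2})$, which is not cyclic. It remains to find bases.

Write $\core_k=\core(A_k)$. An \emph{arc} of a core graph is a maximal reduced path whose interior vertices have valence two. A core graph of rank two has at most three arcs, and the components of a proper subgraph have rank at most one. So an immersion between core graphs of rank two is onto. In particular the maps $\core_{k+1}\to\core_k$ are onto. They are not bijective, since $A_{k+1}\neq A_k$, so the length of the longest arc of $\core_k$ tends to infinity.

Call $1\neq x\in F$ \emph{persistent} if, for every $k$, some non-trivial power of $x$ is conjugate in $F$ into $A_k$. A cyclic subgroup is persistent if its generators are.

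\emph{Step 1: for large $k$, the $A_k$-conjugacy classes of persistent maximal cyclic subgroups of $A_k$ are represented by part of a basis of $A_k$.}

Let $W$ be a finite set of cyclically reduced words, none a proper power and no two conjugate up to inversion. A \emph{$W$-cycle} in $\core(P)$ is a closed path, up to cyclic permutation, which reads a positive power of some $w\in W$ and is not a proper power of a closed path. There are finitely many $W$-cycles. They correspond to the $P$-conjugacy classes of maximal cyclic subgroups of $P$ that are conjugate in $F$ into some $\langle w\rangle$.

A sufficiently long subword of one of the bi-infinite words $w^{\pm\infty}$ determines $w$, the sign, and its position modulo $|w|$. Since $\core_k$ is folded, it follows that a sufficiently long arc is crossed at most once in total by all the $W$-cycles. For large $k$ there is such an arc $E$. If no $W$-cycle crosses $E$, then they are all circuits of the complement of $E$. If one of them crosses $E$, then $E$ is non-separating, and that cycle and the circuit of the complement represent a basis. Any other $W$-cycle is then this circuit. In both cases the $W$-cycles represent part of a basis, and in particular there are at most two of them.

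Every persistent word in $W$ contributes a $W$-cycle to every $\core_k$. So $F$ has at most two conjugacy classes of persistent maximal cyclic subgroups. Taking $W$ to represent all of them completes Step 1. Let $n_k$ be the number of $W$-cycles in $\core_k$ for this $W$.

\emph{Step 2: for large $k$, an element $x\in A_k$ is persistent if and only if $\varphi(x)$ is.}

Since $W$ is finite, there are only finitely many $A$-conjugacy classes of maximal cyclic subgroups $P\leq A$ such that $P$ or $\varphi(P)$ is persistent. For large $k$, any of these classes which meets $A_k$ non-trivially meets every $A_l$ non-trivially. For such a class, both $P$ and $\varphi(P)$ are persistent, because $\varphi(A_{l+1})\leq A_l$. This proves Step 2.

If $n_{k+1}=2$ for a large $k$, then Steps 1 and 2 give (S1). We may therefore assume that either $n_k=0$ for all $k$, or $n_k=1$ for all large $k$.

In the first case, call every edge \emph{essential}. In the second case, replace $F,A,B$ by $A_{k_0},A_{k_0+1},A_{k_0}\cap B$ for a large $k_0$. This only removes the beginning of the chain, and we keep the original meaning of ``persistent''. Now $F$ has a basis $(c,d)$ such that its persistent elements are the non-trivial elements conjugate into $\langle c\rangle$. By Step 2, each of the graphs $\core_k$ and $\core(A_k\cap B)$ has exactly one circuit of $c$-edges, its \emph{$c$-circuit}. In this case, call the $d$-edges \emph{essential}.

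\emph{Step 3: there is an $M$ such that, for large $k$, a reduced path in $\core_k$ with at least $M$ essential edges has at most one lift to $\core(A_k\cap B)$.}

Two distinct lifts give two distinct paths with the same label in $\core(B)$, and hence a reduced path in a non-diagonal component of $\core(B)\times\core(B)$. By Theorem \ref{thm:HN}, its label has the form $pw^jq$ with $j\geq0$, where $p$ and $q$ have bounded length and $w$ belongs to a fixed finite set of cyclically reduced words. If $w$ is persistent, then it is a power of $c$ and contributes no essential edges. If it is not, then for some $l$ no closed path in $\core_l$ reads a power of $w$. The powers of $w$ readable in $\core_l$, and hence in $\core_k$ for $k\geq l$, are then bounded. This proves Step 3.

\emph{Step 4: the case $n_k=0$ does not occur.}

If there are no persistent elements, then the length of the shortest circuit of $\core_k$ tends to infinity. For large $k$, the arcs with fewer than $M$ edges thus form a forest. Extend it by further arcs to a tree containing all the branch points. The two remaining arcs have at most one lift each to $\core(A_k\cap B)$. Collapse the tree, and collapse each component of its preimage, which is also a tree. Since $A_k\cap B$ has rank two, the map $\core(A_k\cap B)\to\core_k$ becomes an isomorphism of roses. Hence $A_k\cap B=A_k$, a contradiction.

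\emph{Step 5: for some $k$, a non-separating essential edge of $\core_k$ has exactly one preimage in $\core(A_{k+1})$ or in $\core(A_k\cap B)$.}

Each $\core_k$ has a circuit other than its $c$-circuit, and so has a non-separating essential edge. If $\core_k$ and $\core_{k+1}$ have the same number of essential edges for some $k$, we are done by surjectivity. Otherwise this number tends to infinity. For large $k$, some arc $E$ of $\core_k$ then has at least $M$ essential edges, and so has exactly one lift to $\core(A_k\cap B)$. If $E$ is non-separating, we are done.

If $E$ separates, then it joins the $c$-circuit to a disjoint circuit $\beta$, which contains an essential edge. The graph $\core(A_k\cap B)$ is connected, has no vertices of valence one, and contains just one lift of $E$. So the preimage of $\beta$ is a single circuit. By Step 3 applied to $\beta^M$, this circuit covers $\beta$ with degree one. Any essential edge of $\beta$ now has the required property.

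\emph{Step 6: for this $k$, condition \textup{(S2)} holds.}

Let $e$ be the edge given by Step 5, and let $\tilde e$ be its unique preimage in $\core(P)$, where $P$ is $A_{k+1}$ or $A_k\cap B$. The graph $\core_k\setminus e$ is connected and its only circuit is the $c$-circuit. So the only circuit of $\core(P)\setminus\tilde e$ is its $c$-circuit, and $\tilde e$ is non-separating. Hence $P$ has a basis $(a',d')$, where $a'$ generates the fundamental group of $\core(P)\setminus\tilde e$ and $d'$ crosses $\tilde e$ once. As $d'$ also crosses $e$ once, $A_k$ has a basis $(c',d')$ with $a'\in\langle c'\rangle$ and $c'$ persistent.

One of $\iota_k,\varphi_k$ has image $P$. Let $(a,b)$ be the preimage of $(a',d')$ under this map. By Step 2, both maps preserve persistence and non-persistence. Since $n_k=n_{k+1}=1$, the persistent elements of $A_{k+1}$ and of $A_k$ are the non-trivial elements conjugate, within these groups, into $\langle a\rangle$ and $\langle c'\rangle$ respectively. This gives (S2) for the bases $(a,b)$ and $(c',d')$.
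\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Let $g,h\colon F_2\to F$ be given, with $F$ free. Each map is either injective or has cyclic image, and we can decide which.

Suppose that both images are cyclic. If they intersect trivially, there is no solution. Otherwise they lie in a common infinite cyclic group, so $g$ and $h$ are given by linear forms on $\mathbb{Z}^2$. There is then a solution if and only if $g$ is non-zero on $\ker(g-h)$.

Suppose that exactly one map, say $g$, is injective. Then $\eq(g,h)$ lies in the cyclic group $g^{-1}(\im(h))$. We compute a generator, and by uniqueness of roots it suffices to test whether this generator is a solution.

Suppose finally that both maps are injective. Put $A=\im(g)$, $B=\im(h)$ and $\varphi=hg^{-1}$, so that $\fix(\varphi)=g(\eq(g,h))$. Compute the groups $A_k$ in turn, and at the same time run through all $k$ and all pairs of bases of $A_{k+1}$ and $A_k$. Stop when one of the following is found.
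\begin{enumerate}
\item $A_k$ has rank at most one. Then it suffices to test whether a generator of $A_k$ is non-trivial and fixed by $\varphi$.
\item $A_k$ has rank two, and $A_{k+1}=A_k$ or $A_k\cap B=A_k$. Then $\varphi$ or $\varphi^{-1}$ restricts to an endomorphism of $A_k$ with fixed subgroup $\fix(\varphi)$, and we apply Theorem \ref{thm:fix}.
\item The bases show that $(\iota_k,\varphi_k)$ is split. Then we apply Proposition \ref{prop:split}.
\end{enumerate}
By Proposition \ref{prop:chain}, the search terminates.
\end{proof}

\end{document}
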